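# Frequencies and Lifetimes of the Internal Modes of Dark-Bright Solitons in Bose-Einstein Condensates

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the internal oscillations of a dark-bright soliton with a weak bright component directly from the Bogoliubov-de Gennes equations. No trial function is used, and the repulsive intercomponent coupling, the mass ratio and the subsonic velocity are arbitrary. The oscillation known from variational theory is in general not an eigenmode but a resonance, which decays by emitting sound. We obtain the leading frequency and decay rate of every such mode in closed form. For equal masses, internal modes appear when the intercomponent coupling $g$ exceeds the dark-component coupling $g_1$. We prove that all of them are damped, and that for $g\ne g_1$ the soliton has no nonzero real eigenfrequency. For unequal masses we classify the zeros of the decay rate. A zero requires a soliton at rest whose bright atoms are heavier than its dark atoms, in an explicit ratio. Each zero continues to a curve of solitons with an exactly undamped internal mode. For a $^{39}$K–$^{41}$K mixture this occurs near $g=1.18\,g_1$.

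## I. Introduction

A solitary wave with more than one component can vibrate as well as travel. Whether the vibration lasts depends on whether it can radiate. This question is acute in a Bose-Einstein condensate (BEC), which carries sound at every frequency.

The dark-bright soliton is the basic example. A density notch in one component holds a cloud of the other. Busch and Anglin described these solitons in BECs [2], and they have been created by phase imprinting [3] and by counterflow [4]. Away from the integrable Manakov point, exact profiles and numerical spectra were obtained in Ref. [5]. For unequal dispersion coefficients, Ref. [6] followed the branches that bifurcate from the levels of the notch. More recently, López-Martínez proved the existence of traveling dark-bright solitons of small bright mass [7]. Kowalczyk, Mederski and Miranda proved that the empty dark soliton is orbitally stable against perturbations of both components [8].

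Alotaibi and Carr studied the relative motion of the two components with an equal-width variational ansatz [1], and later included a trap [9]. They found a Goldstone mode and an undamped internal eigenmode. The latter exists when the number $N_2$ of bright atoms is less than the number $N_1$ of atoms missing from the notch. Their ansatz contains no sound waves, so it cannot decide whether this mode survives in the field equations. The closest work on that question is by Shaukat, Castro and Terças [10], who estimated the phonon emission rate of an impurity bound in a dark soliton. Their estimate uses the same two orbitals at every coupling, and keeps one of the two Bogoliubov amplitudes in the vertex.

In this paper we solve the problem for small bright atom number. The main step is an identity that reduces the exact emission amplitude to a quadratic polynomial times a form factor with no real zeros away from the origin. It gives every decay rate in closed form and locates all of their zeros. We then prove which solitons have a true internal eigenmode. To our knowledge these results are new. The level spacings that give the leading frequencies are standard [6,10,11], as is the elimination of an open channel [12]. Widths that vanish at special mass ratios have been reported in the three-body problem [13].

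Section II derives the modes and their decay rates. Section III evaluates the formulas for equal and unequal masses and converts them to laboratory units. Section IV gives our conclusions, and four appendices complete the proofs.

## II. Analytical Calculations

### A. Model and Soliton

The dark field $u$ and the bright field $v$ obey

$$
\begin{aligned}
iu_t&=-\tfrac12u_{xx}+(|u|^2-\rho_\infty+a|v|^2)u,\\
iv_t&=-\tfrac D2v_{xx}+[a(|u|^2-\rho_\infty)+b|v|^2]v .
\end{aligned}\tag{1}
$$

Here $a=g/g_1>0$, $b=g_2/g_1$, and $D=m_1/m_2$ is the ratio of the dark to the bright atomic mass. For $D=1$ this is the model of Ref. [1], after multiplying both fields by $\sqrt{g_1}$ and removing a uniform phase rotation from $v$.

We work in the frame of a soliton with velocity $c$ and remove the Galilean phase from $v$. The unit of length is the width of the empty notch, which makes $\rho_\infty=1+c^2$. Every subsonic velocity then corresponds to a real $c$.

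Let $N=\epsilon^2=\int|v|^2dx$. A soliton has $u=U$ and $v=Ve^{-i\mu t}$, where $V=\epsilon f$ with $f$ real and normalized, and

$$
\begin{aligned}
&-\tfrac12U''+icU'+(|U|^2-\rho_\infty+aNf^2)U=0,\\
&H_Nf=0,\qquad H_N=-\tfrac D2\partial_x^2+a(|U|^2-\rho_\infty)+bNf^2-\mu .
\end{aligned}\tag{2}
$$

Write $T=\tanh x$ and $S=\operatorname{sech}x$. At $N=0$ the dark field is $U_0=T+ic$, and the bright atoms see the Pöschl-Teller Hamiltonian $H=-\frac D2\partial_x^2-aS^2$. Define $\nu>0$ by

$$\nu(\nu+1)=2a/D .\tag{3}$$

The normalized bound states $\phi_n$, $0\le n<\nu$, have energies $E_n=-D(\nu-n)^2/2$ [11]. Each is $S^\nu$ times a polynomial in $\sinh x$ of degree $n$ and parity $(-1)^n$. A bounded solution at zero energy exists only for integer $\nu$, and it has the same form with $n=\nu$. The level spacings and the continuum edge are

$$\omega_n=E_n-E_0=D\Omega_n,\qquad \Omega_n=\tfrac12n(2\nu-n),\qquad \omega_*=\tfrac12D\nu^2 .\tag{4}$$

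Appendix A constructs the soliton branch, analytic in $N$:

$$U=e^{i\vartheta T}(U_0+\psi),\qquad \vartheta=O(N),\qquad \mu=E_0+O(N).\tag{5}$$

Both $\psi$ and $f-\phi_0$ are $O(Ne^{-\alpha|x|})$, together with two derivatives, for a fixed $0<\alpha<\min(1,\nu)$. Below, "small $N$" means small for fixed $a,b,D,c$.

### B. Evolution Equations

Add $w_+e^{-i\omega t}+\bar w_-e^{i\bar\omega t}$ to $U$ and $\xi_+e^{-i\omega t}+\bar\xi_-e^{i\bar\omega t}$ to $V$. With $Y=(w_+,w_-)$, $\xi=(\xi_+,\xi_-)$ and $Z=(Y,\xi)$, the Bogoliubov-de Gennes equations are

$$
\mathcal HZ=\omega\sigma Z,\qquad
\mathcal H=\begin{pmatrix}\mathcal H_d&\epsilon C\\ \epsilon C^\dagger&\mathcal H_b\end{pmatrix}.\tag{6}
$$

The matrix $\sigma$ acts as $\mathrm{diag}(1,-1)$ on each pair, and

$$
\mathcal H_d=\begin{pmatrix}A+ic\partial_x&U^2\\ \bar U^2&A-ic\partial_x\end{pmatrix},\qquad
\mathcal H_b=H_N+bNf^2\begin{pmatrix}1&1\\1&1\end{pmatrix},
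$$

$$A=-\tfrac12\partial_x^2+2|U|^2-\rho_\infty+aNf^2,\qquad C\xi=af(\xi_++\xi_-)(U,\bar U).$$

At $N=0$ the two blocks, $\mathcal H_d^0$ and $\mathcal H_b^0=H-E_0$, decouple. Setting $w_\pm=p\pm iq$ puts the dark block in the factorized form (compare Ref. [14])

$$i\omega q=\tfrac12B^\dagger\eta,\qquad -i\omega p=Lq+c\eta,\qquad \eta=Bp+2cq,\tag{7}$$

where $B=\partial_x+2T$ and $L=-\frac12\partial_x^2-S^2$. Its solutions are the known reflectionless phonons [15],

$$Y_k=e^{ikx}\Big((\tfrac k2+iT+\lambda)^2,\ (\tfrac k2+iT-\lambda)^2\Big),\qquad \lambda=\frac\omega k,\tag{8}$$

$$k^4+4k^2=4\omega^2+8c\omega k.\tag{9}$$

To verify this, let $P=k^2/2+ikT+S^2$, so that $p=e^{ikx}(P-2c\lambda)$ and $q=\lambda B^\dagger e^{ikx}$. The identities

$$LB^\dagger e^{ikx}=-ike^{ikx}P,\qquad B(e^{ikx}P)=2ik(1+k^2/4)e^{ikx}$$

give $\eta=2i\omega\lambda e^{ikx}$ and then Eqs. (7). The density perturbation of a phonon is

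$$\bar U_0w_++U_0w_-=2e^{ikx}(TP-ic\omega).\tag{10}$$

For real $\omega>0$, the quartic $k^4+4k^2-8c\omega k-4\omega^2$ is strictly convex and negative at $k=0$. It therefore has two simple real roots $k_-<0<k_+$ and a complex conjugate pair. Its value at $-k_+$ is $16c\omega k_+$, so

$$\operatorname{sign}(k_++k_-)=\operatorname{sign}c .\tag{11}$$

For real $\omega$ the current $J=\operatorname{Im}(\bar w_+w_+'+\bar w_-w_-')-c(|w_+|^2-|w_-|^2)$ is independent of $x$. Evaluating it at infinity for a real root gives

$$J_k=\omega^2(4\omega^2+4k^2+3k^4)/k^3 .\tag{12}$$

We call $Y$ *outgoing* if, up to exponentially decaying terms, it is a multiple of $e^{ik_\pm x}$ as $x\to\pm\infty$. The four solutions (8) form a basis. Two are admissible at $+\infty$ and the other two at $-\infty$. Variation of constants therefore gives a unique outgoing solution $Y=R(\omega)\Phi$ of

$$(\mathcal H_d^0-\omega\sigma)Y=\Phi$$

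for each exponentially decaying source $\Phi$.

Fix a compact interval of positive frequencies and a small $s\le\alpha/2$. In a thin complex neighborhood of the interval, $|\operatorname{Im}k_\pm|<s/2$, and the kernel of $R$ is bounded by a constant times $e^{s|x-y|/2}$. There $R$ is an analytic family of bounded operators from $e^{-s|x|}L^2$ to $e^{s|x|}H^2$.

For real $\omega$, let $J(\cdot,\cdot)$ be the sesquilinear form of the current. Integration by parts gives

$$\langle Y_{k_\pm},\Phi\rangle=-i\big[J(Y_{k_\pm},Y)\big]_{-\infty}^{\infty},\qquad 2\operatorname{Im}\langle\Phi,Y\rangle=\big[J(Y,Y)\big]_{-\infty}^{\infty}.$$

The cross term $J(Y_{k_+},Y_{k_-})$ vanishes, because it is both constant and asymptotically oscillating. Hence the wave $Y_{k_\pm}$ is emitted with an amplitude of modulus $|\langle Y_{k_\pm},\Phi\rangle/J_{k_\pm}|$, and

$$\operatorname{Im}\langle\Phi,R\Phi\rangle=\frac12\sum_{k=k_\pm}\frac{|\langle Y_k,\Phi\rangle|^2}{|J_k|}.\tag{13}$$

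### C. Emission Amplitude

A beat between levels $0$ and $n$ drives the dark field with the source $\Phi_n=h\,(U_0,\bar U_0)$, where $h=\phi_0\phi_n$. For a function $\chi$ write $\langle\chi\rangle=\int he^{ikx}\chi\,dx$. By Eq. (10), $\langle Y_k,\Phi_n\rangle=2\overline{M_n(k)}$, where

$$M_n(k)=\langle TP\rangle-ic\omega_n\langle1\rangle .$$

We now reduce $M_n$ to the form factor $F_n(k)=\langle1\rangle$. Since $\phi_0'=-\nu T\phi_0$, the Wronskian of $\phi_0$ and $\phi_n$ equals $h'+2\nu Th$. The two Schrödinger equations then give

$$(h'+2\nu Th)'=-2\Omega_nh .$$

Integrating this against $e^{ikx}$ and against $Te^{ikx}$ yields

$$2i\nu k\langle T\rangle=(2\Omega_n-k^2)F_n,$$

$$2(\nu+1)\langle ikT^2+TS^2\rangle=(2\Omega_n-k^2)\langle T\rangle+2ikF_n .$$

Because $TP=k^2T/2+ikT^2+TS^2$, it follows that

$$\langle TP\rangle=\frac{iF_n}{4\nu(\nu+1)k}\Big[\nu(k^4+4k^2)-2(\nu-1)\Omega_nk^2-4\Omega_n^2\Big].$$

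Using Eq. (9) at $\omega=\omega_n$, together with Eq. (3), we obtain for $k=k_\pm$

$$M_n(k)=\frac{i\omega_n}{4ak}\Lambda_n(k)F_n(k),\tag{14}$$

$$\Lambda_n(k)=2(\nu D^2-1)\Omega_n-(\nu-1)k(k+2\nu cD).\tag{15}$$

Appendix B evaluates the form factor:

$$|F_n(k)|^2=\frac{\nu-n}{4^n\nu}\binom{2\nu}{n}\,|\Pi_n(ik)|^2\left|\frac{\Gamma(\nu-\frac n2+\frac{ik}2)}{\Gamma(\nu)}\right|^4,\tag{16}$$

where $\Pi_0=1$ and $\Pi_n(z)=z\prod_{j=1}^{n-1}(z+n-2j)$.

Thus $F_n(k)\ne0$ for every real $k\neq0$, and emission can be switched off only through the quadratic $\Lambda_n$. For integer $\nu$, Eq. (14) and this conclusion also hold for the unnormalized threshold state $n=\nu$.

### D. Normal Modes

A *resonance* is a frequency at which Eq. (6) has a nonzero solution with $Y$ outgoing and $\xi\in L^2$. A real *eigenvalue* is a frequency at which all of $Z$ lies in $L^2$. It is a resonance that emits no wave.

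Multiply $w_\pm$ by $e^{\mp i\vartheta T}$, keeping the same symbols. By Eq. (5), the dark block becomes $\mathcal H_d^0+NK$, where $K$ is a first-order operator with coefficients $O(e^{-\alpha|x|})$. For small $N$ a Neumann series solves the dark equation:

$$Y=-\epsilon(1+NRK)^{-1}RC\xi .\tag{17}$$

Substitution in the bright equation gives, without approximation,

$$(H-E_0-\omega\sigma+NW)\xi=0,\tag{18}$$

$$W=\frac{\mathcal H_b-\mathcal H_b^0}{N}-C^\dagger(1+NRK)^{-1}RC .$$

The operator $W$ is bounded on $L^2$ and analytic in $\omega$ and $N$.

For $0<\omega<\omega_*$, the operator $H-E_0-\omega\sigma$ is invertible except at the points $\omega_n$. At $\omega_n$ its kernel is spanned by $e_n=(\phi_n,0)$. Solving Eq. (18) on the complement of $e_n$ leaves the analytic scalar equation

$$\omega=\omega_n+N\langle e_n,We_n\rangle+O(N^2).$$

By the implicit function theorem it has exactly one root near $\omega_n$. At $N=0$ we have $Ce_n=a\Phi_n$, so the imaginary part of $\langle e_n,We_n\rangle$ is $-a^2\operatorname{Im}\langle\Phi_n,R\Phi_n\rangle$. Equations (12)–(14) now give our first result.

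**Theorem 1.** *Let $I$ be a compact subinterval of $(0,\omega_*)$ whose endpoints are not among the $\omega_n$. For small $N$, a fixed complex neighborhood of $I$ contains one resonance for each $\omega_n\in I$ and no others. That resonance is*

$$\omega=\frac D2n(2\nu-n)+N(\delta_n-i\gamma_n)+O(N^2),\tag{19}$$

*where $\delta_n$ is real and*

$$\boxed{\ \gamma_n=\frac18\sum_{k=k_\pm}\frac{|k|\,\Lambda_n(k)^2\,|F_n(k)|^2}{4\omega_n^2+4k^2+3k^4}\ }\tag{20}$$

*Here $k_\pm$ are the real roots of Eq. (9) at $\omega=\omega_n$.*

The same calculation gives the shift. With $\rho_1=\partial_N|U|^2$ at $N=0$,

$$\delta_n=\int(a\rho_1+2b\phi_0^2)\phi_n^2\,dx-\int(a\rho_1+b\phi_0^2)\phi_0^2\,dx-a^2\operatorname{Re}\langle\Phi_n,R\Phi_n\rangle .$$

Note that $\gamma_n$ does not depend on $g_2$.

We next find all zeros of the rate. Let $\nu>1$. We need $\Lambda_n(k_+)=\Lambda_n(k_-)=0$. By Eq. (15) this forces $k_++k_-=-2\nu cD$, which contradicts Eq. (11) unless $c=0$.

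At rest, put $d=D^2$. Then $k^2=2\sqrt{1+d\Omega_n^2}-2$ is concave in $d$, so $\Lambda_n$ is convex in $d$. It is negative for $0\le d\le1/\nu$. At $d=1$ it equals $(\nu-1)(2\Omega_n-k^2)$, which is positive. Hence it has exactly one positive zero $d=D_n(\nu)^2$, and this zero is simple. Eliminating $k$ shows that it is the root of

$$\boxed{\ n(2\nu-n)(1-d)(\nu^2d-1)=4(\nu-1)(\nu d-1),\qquad \tfrac1\nu<d<1\ }\tag{21}$$

In the borderline case $n=\nu=1$, Eq. (15) reduces to $\Lambda_1=D^2-1$.

This proves part (a) of the following theorem. Parts (b) and (c) are exact statements at nonzero $N$, and they are proved in Appendices C and D.

**Theorem 2.**

*(a) For $1\le n<\nu$, the rate $\gamma_n$ vanishes if and only if $c=0$ and $D=D_n(\nu)$. In particular, $\gamma_n>0$ whenever $c\neq0$ or $D\ge1$.*

*(b) Fix $b$, $\nu$ and $1\le n<\nu$, and let $c=0$. There is a smooth curve $D=D_n(\nu)+O(N)$ on which the $n$th resonance is a real eigenvalue with an exponentially decaying eigenfunction. Near $(N,D)=(0,D_n)$ it is an eigenvalue only on this curve.*

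*(c) Exclude the point $\nu=D=1$. For $\nu>1$, also exclude the cases $c=0$, $D=D_n(\nu)$ with $1\le n\le\nu$. For all other parameters and small $N$, Eq. (6) has no nonzero real eigenvalue.*

Part (c) covers the whole frequency axis, including frequencies near zero, at the continuum edge and above it.

### E. Binding Energy and Phase Imprinting

In the limit $N\to0$ the notch is frozen and the bright component evolves under $H$. The binding energy per bright atom is then $\omega_*$. An imprinted phase $e^{iQx}$ puts the fraction $|F_n(Q)|^2$ of the atoms in level $n$, and the fraction

$$1-\sum_{0\le n<\nu}|F_n(Q)|^2\tag{22}$$

escapes. This is positive for every $Q\ne0$, since $e^{iQx}$ is not a polynomial in $\sinh x$. In this limit the sharp unbinding threshold of Ref. [1] is therefore replaced by a smooth crossover, given explicitly by Eq. (16). The bound atoms beat at differences of the $E_n$ whatever the value of $Q$. This is consistent with the amplitude independence reported in Ref. [1].

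## III. Explicit Calculations

All numbers in this section are direct evaluations of the formulas above.

### A. Dark-Bright Soliton with Equal Masses

For $D=1$, the condition $\nu>1$ means $g>g_1$. The $n$th internal mode appears when $g/g_1>n(n+1)/2$. The mode $n=1$, in which the bright cloud swings across the notch, is the one studied in Ref. [1]. For a soliton at rest,

$$\omega_1=\sqrt{\frac{2g}{g_1}+\frac14}-1,\qquad k^2=2\sqrt{1+\omega_1^2}-2,\tag{23}$$

$$\gamma_1=\frac{(\nu-1)^3\,k\,(2\omega_1-k^2)^2}{32(k^2+2)}\left|\frac{\Gamma(\nu-\frac12+\frac{ik}2)}{\Gamma(\nu)}\right|^4 .\tag{24}$$

For comparison, linearize the variational equation of Ref. [1] for the separation of the components, using the width of the empty notch. In our units this gives $\omega^2=\frac{8g}{15g_1}(1-N_2/N_1)$. For a weak bright component, the exact result differs from it in three ways.

1. The condition $N_2<N_1$ is not sufficient. For $g<g_1$ there is neither an eigenmode nor a resonance of the type (19).
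2. The frequency is given by Eq. (23). At $g=3g_1$ it is $1.5$, against the variational $1.26$. The ratio of the two tends to $\sqrt{15}/2\approx1.94$ for strong repulsion.
3. The mode is damped. By Theorem 2(c), for $g\ne g_1$ the soliton has no undamped localized oscillation at any nonzero frequency, whatever its velocity.

The damping is weak. At $g=3g_1$, Eq. (24) gives $\gamma_1\approx6.4\times10^{-3}$, and near threshold $\gamma_1\approx0.023(\nu-1)^3$. The mode can therefore look undamped for many periods.

### B. Dark-Bright Soliton with Unequal Masses

Equation (21) gives $D_n<1$, so an undamped mode requires the bright atoms to be the heavier species. For $n=1$, the root $D_1(\nu)$ tends to $1$ both as $\nu\to1$ and as $\nu\to\infty$. At $\nu=3$ it satisfies $D_1^2=(13+4\sqrt{19})/45$, which means $m_2/m_1\approx1.216$. By continuity, every mass ratio with $1<m_2/m_1<1.21$ has at least two couplings at which $\gamma_1$ vanishes.

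Isotopic mixtures fall in this range. For dark $^{39}$K and bright $^{41}$K, $D\approx39/41$, and Eq. (21) is solved by $\nu\approx1.15$. This corresponds to $g\approx1.18\,g_1$. If the two isotopes exchange roles, then $D>1$ and no coupling removes the damping.

### C. Units

For a soliton at rest the unit of time is $\hbar/\mu_1$, where $\mu_1$ is the chemical potential of the dark component. To leading order, $N=2N_2/N_1$. Take equal masses, $\mu_1=2\pi\hbar\times1$ kHz, $g=3g_1$ and $N=0.1$. The leading terms of Eq. (19) then give an oscillation at $1.5$ kHz. Its amplitude decays in about $0.25$ s, or roughly 370 periods.

## IV. Conclusions

We have found the frequencies and decay rates of the internal modes of a dark-bright soliton to leading order in the bright atom number, with controlled remainders. The modes lie in the phonon continuum, and Eq. (20) gives the rate at which each one radiates. For equal masses, and for every moving soliton, that rate is strictly positive. Exactly undamped modes occur on the curves that issue from Eq. (21).

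Our theorems require small $N$, and we have not estimated how small. They do not cover the comparable populations simulated in Ref. [1]. They also leave the exceptional threshold cases undecided, including $g=g_1$ at equal masses. Finally, they concern the linearized equations. Natural next steps are to follow the undamped curves to large $N$ and to find the decay law at finite amplitude.

## Appendix A: The Soliton Branch

Use the space of $C^2$ functions that decay like $e^{-\alpha|x|}$ together with two derivatives. Take $\operatorname{Re}\psi$ odd, and $\operatorname{Im}\psi$ and $f$ even. After removing the factor $e^{i\vartheta T}$, Eqs. (2) and the normalization of $f$ are polynomial in $(\psi,\vartheta,f,\mu,N)$. They map into continuous functions with the same decay and symmetry. At $N=0$ their derivative is block triangular.

The bright block is $(\delta f,\delta\mu)\mapsto(H-E_0)\delta f-\delta\mu\,\phi_0$, with $\langle\phi_0,\delta f\rangle$ prescribed. It is invertible because $E_0$ is simple and $\alpha<\nu$.

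For the dark block, write $p+iq=\psi+i\vartheta TU_0$. We must solve

$$\tfrac12B^\dagger\eta=r_1,\qquad Lq+c\eta=r_2,\qquad Bp=\eta-2cq,$$

with $r_1$ odd and $r_2$ even.

The first equation has the unique bounded solution $\eta=2\cosh^2x\int_x^\infty S^2r_1\,dy$, which is even and decaying.

The homogeneous solutions of the second are $T$ and $1-xT$. Take the solution that decays at $+\infty$, and add a multiple of $T$ so that $q'(0)=0$. This gives the unique bounded even solution, $q=q_\infty+O(e^{-\alpha|x|})$.

The third has the unique odd solution

$$p=S^2\int_0^x\cosh^2y\,(\eta-2cq)\,dy=-cq_\infty T+O(e^{-\alpha|x|}).$$

Thus $\vartheta=q_\infty$, and $\psi$ decays as required. The derivative is invertible, and the analytic implicit function theorem gives Eq. (5). The branch is also smooth in $a$ and $D$. For $c=0$, uniqueness makes $U$ real and odd.

## Appendix B: The Form Factor

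Fourier integrals of this type are classical [16]. We give a direct evaluation. Let $1\le n\le\nu$, and write $\phi_n\propto S^\nu y_n(\sinh x)$ with $y_n$ monic. Put $\ell=2\nu-n$ and

$$G(z)=\int S^{2\nu}y_n(\sinh x)\,e^{zx}dx,\qquad |\operatorname{Re}z|<\ell .$$

The function $S^{2\nu}y_n$ is a combination of the powers $S^{\ell+2j}$ with $0\le2j\le n$ if $n$ is even, and of their derivatives if $n$ is odd. We also have the beta integral

$$\int S^\ell e^{zx}dx=\frac{2^{\ell-1}}{\Gamma(\ell)}\,\Gamma\Big(\frac{\ell+z}2\Big)\Gamma\Big(\frac{\ell-z}2\Big).$$

Hence $G$ is this product of Gamma functions times a polynomial of degree at most $n$ and parity $(-1)^n$.

Let $m$ be an integer with the parity of $n$. The part of $e^{mx}$ with parity $(-1)^n$ is a polynomial in $\sinh x$ of degree $|m|$. Orthogonality of $\phi_n$ to the lower levels gives $G(m)=0$ for $|m|\le n-2$, and also $G(0)=0$. The zero at the origin is double for even $n$. This accounts for $n$ zeros, so

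$$G(z)=C_n\Pi_n(z)\,\Gamma\Big(\frac{\ell+z}2\Big)\Gamma\Big(\frac{\ell-z}2\Big).$$

The tail $S^{2\nu}y_n\sim2^\ell e^{-\ell x}$ produces the pole $G\sim2^\ell/(\ell-z)$. Matching it gives

$$C_n=\frac{4^{\nu-n}\,\Gamma(\nu-n+1)}{\Gamma(\nu)\,\Gamma(2\nu-n+1)}\ne0 .$$

For $n<\nu$, take $z=n$. The relevant part of $e^{nx}$ is $2^{n-1}y_n$ plus terms of lower degree, so

$$\int S^{2\nu}y_n^2\,dx=2^{1-n}G(n)=C_n\,n!\,\Gamma(\nu)\Gamma(\nu-n).$$

Dividing $|G(ik)|^2$ by this norm and by $\int S^{2\nu}dx=2^{2\nu-1}\Gamma(\nu)^2/\Gamma(2\nu)$ gives Eq. (16). The case $n=0$ is the beta integral itself.

## Appendix C: Existence of Undamped Modes

Let $c=0$ and hold $\nu$ and $b$ fixed. Equation (6) then has real coefficients and commutes with the reflection $(Y,\xi)(x)\mapsto(-Y,\xi)(-x)$.

For real $\omega$, repeat the reduction (17)–(18) with $R$ replaced by $R_{\rm st}=(R+\bar R)/2$. This is a real right inverse of $\mathcal H_d^0-\omega\sigma$ that preserves parity. The scalar equation is now real. It has a unique real root near $\omega_n$, smooth in $(N,D)$. The corresponding solution $Z_{\rm st}$ of Eq. (6) is real and has definite parity. Its dark part is

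$$Y=\epsilon R_{\rm st}\Phi,\qquad \Phi=-(1+NKR_{\rm st})^{-1}C\xi ,$$

and $\Phi=-a\Phi_n$ at $N=0$.

At rest, $Y_{-k}(x)=Y_k(-x)=\overline{Y_k(x)}$. Therefore $m(N,D)=\langle Y_{k_+},\Phi\rangle$ is real for odd $n$ and purely imaginary for even $n$, and the other emission amplitude is its conjugate. The absence of radiation is thus one real condition, $m=0$.

If $m=0$, both $R\Phi$ and its conjugate decay exponentially. Then $Z_{\rm st}$ is an exponentially decaying eigenfunction. Conversely, an eigenfunction emits no wave, so it also solves the reduced problem with $R_{\rm st}$. By uniqueness it is a multiple of $Z_{\rm st}$, and $m=0$.

Finally, $m(0,D)=-2a\overline{M_n(k_+)}$ has a simple zero at $D=D_n$, by Sec. II D. The implicit function theorem proves Theorem 2(b).

## Appendix D: Absence of Other Eigenvalues

Suppose that Eq. (6) has nonzero real eigenvalues $\omega^{(j)}$ along a sequence $N^{(j)}\to0$. By the symmetry $\omega\to-\omega$ we may take them positive. We show that the parameters must be among those excluded in Theorem 2(c). Constants denoted by $\mathcal C$ are independent of $j$.

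*Step 1: the eigenvalues are bounded.* In the original variables,

$$\mathcal H=-\tfrac12\mathcal D\partial_x^2+ic\mathcal S\partial_x+\mathcal W(x),$$

where $\mathcal D=\mathrm{diag}(1,1,D,D)$ and $\mathcal S=\mathrm{diag}(1,-1,0,0)$. The Hermitian matrices $\mathcal W$ and $x\mathcal W'$ are uniformly bounded. An eigenfunction lies in $H^2$ and satisfies the virial identity

$$\langle Z',\mathcal DZ'\rangle+\langle Z,ic\mathcal SZ'\rangle=\langle Z,x\mathcal W'Z\rangle .$$

To obtain it, pair Eq. (6) with $\chi Z'+\chi'Z/2$, where $\chi=X\tanh(x/X)$, take the real part, and let $X\to\infty$. The identity gives $\|Z'\|\le\mathcal C\|Z\|$. Hence $\omega\|Z\|^2=\langle\sigma Z,\mathcal HZ\rangle\le\mathcal C\|Z\|^2$. We may therefore assume $\omega^{(j)}\to\omega_\infty\ge0$.

*Step 2: the case $\omega_\infty>0$.* Equation (17) holds and shows that $\xi\ne0$. Normalize $\sup|\xi|=1$. Then $Y=O(\epsilon e^{s|x|})$, and the bright equations become

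$$(H-\mu\mp\omega)\xi_\pm=O(Ne^{-\alpha|x|/2}).$$

In particular, $-\xi_\pm''+\kappa_\pm^2\xi_\pm=O(e^{-\alpha|x|/2})$, where $\kappa_\pm^2=2(-\mu\mp\omega)/D$.

If $\kappa_\pm^2>0$, the Dirichlet Green's function on $(X,\infty)$ is at most $y-X$, where $y$ is the source point. Thus $|\xi_\pm(x)|\le|\xi_\pm(X)|+\mathcal Ce^{-\alpha X/2}$ for $x>X$.

If $\kappa_+^2\le0$, a square-integrable solution equals its Volterra integral from infinity, whose kernel is at most $y-x$. Thus $|\xi_+|\le\mathcal Ce^{-\alpha|x|/2}$.

The same bounds hold on the left. It follows that $|\xi|$ reaches $1/2$ on a fixed interval. A subsequence then converges locally uniformly to a nonzero bounded solution of

$$(H-E_0\mp\omega_\infty)\xi_\pm=0 .$$

The limit has $\xi_-=0$, because $E_0-\omega_\infty$ lies below the spectrum of $H$. If $\omega_\infty>\omega_*$, the Volterra bound makes $\xi_+$ a decaying solution at positive energy, so it vanishes too, which is impossible. Hence $\omega_\infty=\omega_n$ and $\xi_+\propto\phi_n$ for some $1\le n\le\nu$.

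An eigenfunction emits no wave, so $\langle Y_{k_\pm},\epsilon C\xi+NKY\rangle=0$. Divide by $\epsilon$ and use dominated convergence to obtain $M_n(k_\pm)=0$. By Secs. II C and II D, this happens only in the excluded cases.

*Step 3: the case $\omega_\infty=0$ is impossible.* Regard Eq. (6) as a first-order system in $x$. Its coefficients approach constants exponentially, uniformly in $j$. Two of its asymptotic exponents are $ik_\pm$, which are imaginary and distinct. The other six are close to $\pm2$ and $\pm\nu$.

By Levinson's theorem, a square-integrable solution contains no term $e^{ik_\pm x}$, so it lies in the strongly decaying subspace at each end. Normalize $|Z(0)|+|Z'(0)|=1$. Persistence of exponential dichotomies [17] then gives $|Z|\le\mathcal Ce^{-\alpha|x|}$. A subsequence converges to a nonzero decaying solution with $N=\omega=0$.

For this limit, $\xi_\pm\propto\phi_0$. Equations (7) give, in turn, $\eta=0$, $q=0$ and $p\propto S^2$.

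Now let $\Xi$ and $\Xi^*$ have at most polynomial growth, with $\mathcal H\Xi=\sigma\Xi^*$ and $\mathcal H\Xi^*=0$. Integrating by parts twice gives $\omega^2\langle\Xi,\sigma Z\rangle=0$ for each eigenfunction in the sequence. Three such vectors are

$$\Xi_1=(0,0,f,-f),\qquad \Xi_2=\partial_\epsilon(U,\bar U,V,V),\qquad \Xi_3=x\,(U,-\bar U,V/D,-V/D).$$

Their partners are

$$\Xi_1^*=0,\qquad \Xi_2^*=\epsilon(\partial_\epsilon\mu)\,\Xi_1,\qquad \Xi_3^*=-(U',\bar U',V',V')+ic(U,-\bar U,0,0).$$

The last lies in the kernel by translation and phase invariance. In the limit, the three conditions read

$$\int\phi_0(\xi_+\pm\xi_-)\,dx=0,\qquad\int xTp\,dx=0 .$$

Since $\int xTS^2dx=1$, the limit vanishes. This contradiction completes the proof of Theorem 2(c).
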